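\documentclass[12pt,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newcommand{\bound}[1]{\langle #1\rangle}
\newcommand{\LOGCFL}{\mathsf{LOGCFL}}

\begin{document}
\title{Which numbers are growth rates of bilinear maps?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a bilinear map with nonnegative coefficients and a positive vector $s$, the largest entry of a product of $n$ copies of $s$, over all bracketings, has an exponential growth rate. We determine the numbers that arise in this way from rational data, up to one boundary case. Let $\kappa(\lambda)$ be the infimum of the exponents $\kappa$ such that lower bounds on $\lambda$ with error $2^{-k}$ have tree-like proofs with $O(2^{\kappa k})$ lines of length $O(k)$. Every positive growth rate satisfies $\kappa(\lambda)\le1$. Conversely, every $\lambda\ge1$ with $\kappa(\lambda)<1$ is a growth rate, even with coefficients in $\{0,1\}$ and $s=(1,\dots,1)$. This includes $\pi$, $e$ and all real algebraic numbers that are at least $1$, and it answers a question of Bui in the negative. The same threshold governs the growth rates of families of vertex sets in trees that are definable in monadic second-order logic.
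\end{abstract}
\maketitle

\section{Introduction}
A tree with $n$ vertices can have about $95^{n/13}$ minimal dominating sets, and no more. Rote \cite{rote} proved this by expressing the number of such sets through a bilinear map, and Rosenfeld \cite{rosenfeld-mso} showed that the same translation works for every family of sets definable in monadic second-order logic. Bui \cite{bui1} began the general study of the resulting growth rates and suggested that they form a new class of constants. In this paper we describe that class.

A \emph{system} $(*,s)$ consists of a bilinear map $*:\mathbb R^d\times\mathbb R^d\to\mathbb R^d$ with nonnegative coefficients,
\[
(x*y)_k=\sum_{i,j}c^{(k)}_{i,j}x_iy_j,
\]
and a vector $s\in\mathbb R^d$ with positive entries. A \emph{combination} of $n$ instances of $s$ is a bracketed product of $n$ copies of $s$. We identify it with a plane binary tree with $n$ leaves, and also with the vector to which it evaluates. Let $g(n)$ be the largest entry of any such combination. By \cite[Theorem 1]{bui1}, the limit
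\[
\lambda=\lim_{n\to\infty}\sqrt[n]{g(n)}
\]
exists. It is the \emph{growth rate} of the system. A system is \emph{rational} if its coefficients and entries are rational. It is a \emph{$0$--$1$ system} if its coefficients lie in $\{0,1\}$ and $s=(1,\dots,1)$.

The exact growth rates found in \cite{rote,rosenfeld-mso} are algebraic. The $0$--$1$ system $x*y=(x_1y_1+x_2y_2,\,x_2y_2)$ of \cite[Theorem 2]{bui1} has growth rate $1.5028\dots$, a constant of Aho and Sloane \cite{aho} that is transcendental by a theorem of Dubickas \cite{dubickas}. Roots of joint spectral radii of nonnegative matrices give further examples \cite{rosenfeld-und,bui3}, and Li has recently found a pair of $0$--$1$ matrices whose joint spectral radius is attained by no finite product (see \cite[Section 5]{survivor}). In the other direction, the growth rate of a rational system is computable \cite{bui2}, although the inequality $\lambda\le1$ is undecidable \cite{rosenfeld-und,bui3}. These results do not tell whether a given number, such as $\pi$, is a growth rate. The answer turns out to depend on the cost of certifying lower bounds for the number.

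Call a set of strings \emph{efficient} if it is decided by a Turing machine that runs both in polynomial time and in linear space. A \emph{proof system} is an efficient set $R$ of triples of binary strings. The strings are called \emph{lines}, and $(S_1,S_2,S)\in R$ means that $S$ may be inferred from $S_1$ and $S_2$. A \emph{proof} of $S$ is a binary tree labelled by lines, with $S$ at the root and the empty line $\varnothing$ at the leaves, in which every inner label is inferred from the labels of the two children. Its \emph{size} is the number of vertices, and its \emph{width} is the length of the longest line.

For a positive dyadic rational $q$, let $\bound q$ be the line consisting of a fixed tag and the binary expansion of $q$. We say that $R$ is \emph{sound} for a number $\lambda>0$ if $\bound q$ has a proof only when $q\le\lambda$. Define $\kappa(\lambda)\in[0,\infty]$ as the infimum of all $\kappa>0$ for which some proof system, sound for $\lambda$, has the following property:
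\begin{quote}
for every large $k$, some line $\bound q$ with $q\ge\lambda-2^{-k}$ has a proof of width $O(k)$ and size $O(2^{\kappa k})$.
\end{quote}
Width and size correspond to the space and the tree size of an alternating Turing machine \cite{ruzzo}.

\begin{theorem}\label{thm:real}
Every real number $\lambda\ge1$ with $\kappa(\lambda)<1$ is the growth rate of a $0$--$1$ system.
\end{theorem}

The converse holds with the same threshold.

\begin{theorem}\label{thm:converse}
If $\lambda>0$ is the growth rate of a rational system, then $\kappa(\lambda)\le1$. More precisely, proofs of width $O(k)$ and size $O(k2^k)$ suffice.
\end{theorem}

Suppose a Turing machine computes $\lambda$ to within $2^{-k}$ in space $O(k)$ and time $O(2^{\kappa k})$. Taking its configurations as lines shows that $\kappa(\lambda)\le\kappa$. Bisection computes a real algebraic number in linear space and polynomial time. The usual geometrically convergent series, summed in fixed-point arithmetic, do the same for $e$, $\pi$ and $\zeta(3)$. So these numbers have $\kappa=0$.

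\begin{corollary}\label{cor:examples}
The numbers $e$, $\pi$, $\zeta(3)$ and all real algebraic numbers $\lambda\ge1$ are growth rates of $0$--$1$ systems.
\end{corollary}

A \emph{linear pattern} \cite{bui1} is a combination in which one leaf is replaced by a vector variable. It defines a matrix $M$, and its \emph{rate} is the $m$-th root of the spectral radius of $M$, where $m\ge1$ is the number of other leaves. The growth rate is always the supremum of these rates. Question~1 of \cite{bui1} asks whether the supremum is attained whenever the system has integer data and an algebraic growth rate. For integer data the rate of a pattern is an algebraic integer, so Corollary~\ref{cor:examples} gives a negative answer.

\begin{corollary}
There is a $0$--$1$ system with growth rate $3/2$. No linear pattern attains this rate.
\end{corollary}

If we ask only which sequences of digits occur, the boundary case $\kappa=1$ disappears and the characterization becomes exact. For a set $I$ of positive integers and an integer $b\ge4$, put
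\[
\xi_b(I)=1+\sum_{i\in I}b^{-i}.
\]
Recall that $\LOGCFL$ is the class of languages that reduce in logarithmic space to a context-free language.

\begin{theorem}\label{thm:digits}
The following are equivalent.
\begin{enumerate}
\item[(a)] For some $b\ge4$, the number $\xi_b(I)$ is the growth rate of a rational system.
\item[(b)] For every large $b$, the number $\xi_b(I)$ is the growth rate of a $0$--$1$ system.
\item[(c)] The language $\{0^{2^i}:i\in I\}$ belongs to $\LOGCFL$.
\end{enumerate}
\end{theorem}

The results carry over to the counting problems that motivated the subject. Let $\varphi(X)$ be a monadic second-order formula on graphs with one free set variable. Let $g_\varphi(n)$ be the largest number of vertex sets satisfying $\varphi$ in a tree with $n$ vertices. As in \cite{rosenfeld-mso}, the \emph{growth rate of $\varphi$} is $\limsup_n\sqrt[n]{g_\varphi(n)}$. It is at most $2$.

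\begin{theorem}\label{thm:mso}
Let $1\le\lambda\le2$. If $\kappa(\lambda)<1$, then $\lambda$ is the growth rate of some formula. If $\lambda$ is the growth rate of some formula, then $\kappa(\lambda)\le1$.
\end{theorem}

Theorem~\ref{thm:real} is the main result, and its idea is as follows. A good tree of one level consists of many good trees of the previous level. Its shape spells out a computation, which proves a sharper lower bound on $\lambda$ and then collects a small reward that moves the growth closer to $\lambda$. A tree may also spell out a false computation. A bilinear map can only charge a tiny penalty for this, but we arrange that the penalty exceeds all the rewards that the error can lead to later.

The model for describing a class of growth constants by computational resources is the theorem of Hochman and Meyerovitch \cite{hochman} on entropies of multidimensional shifts of finite type. We also borrow several tools. Comparing two words by the squared difference of binary fractions goes back to Nasu and Honda \cite{nasu}; see Rote's exposition \cite{rote-pfa}. The balancing of proofs follows Brent \cite{brent} and Ruzzo \cite{ruzzo}. Encoding several bilinear maps in one is done in \cite{rosenfeld-und,bui3}, and bounding growth by an invariant convex set is the method of \cite{rote}.

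Section~\ref{sec:real} derives Theorem~\ref{thm:real} from four lemmas, which are proved in Section~\ref{sec:lemmas}. Theorems~\ref{thm:converse}, \ref{thm:digits} and \ref{thm:mso} are proved in Sections~\ref{sec:converse}, \ref{sec:digits} and \ref{sec:mso}. Section~\ref{sec:discussion} discusses what remains open.

\section{Proof of Theorem \ref{thm:real}}\label{sec:real}
At first we allow several bilinear maps $*_1,\dots,*_K$ and a starting vector with zero entries. A combination may then use any of the maps at each inner vertex.

We describe the intended combinations in terms of words over a finite alphabet $\Gamma$. Put
\[
\delta(\ell)=4^{-\ell-2}.
\]
A \emph{move of length $\ell$} is a tuple $(u,v,f,w,T,r)$ with the following properties:
\begin{itemize}
\item $u,v,f,w$ are nonempty words over $\Gamma$, with $|u|,|v|,|f|\le|w|=\ell$;
\item $T$ is an integer with $1\le T<2^\ell$;
\item $r=p\,2^{-10\ell-4}$ for an integer $0\le p<256^\ell$, so that $0\le r<\delta(\ell)$;
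\item $r=0$ unless $u,v,f$ are all strictly shorter than $w$.
\end{itemize}
We call $u,v$ the \emph{premises}, $f$ the \emph{filler} and $r$ the \emph{reward}. A move is written on $\ell$ tape cells with six tracks. The words are padded with blanks, $T$ is written in base $2$, and $p$ is written in base $256$ with the least significant digit first.

Given a set $\mathcal M$ of moves and a word $w_0$, we define \emph{derivations} from $w_0$ recursively. The word $w_0$ has a trivial derivation of size $1$ and weight $1$. Let $(u,v,f,w,T,r)\in\mathcal M$ have length $\ell$. Then one derivation of $u$, one of $v$, and $T\ell$ derivations of $f$ together form a derivation of $w$. Its \emph{size} is the sum of their sizes, and its \emph{weight} is $1+r$ times the product of their weights. For a polynomial $\tau$ with positive integer coefficients, a derivation is \emph{$\tau$-slow} if every move in it satisfies $T\ge\tau(\ell)$.

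The first lemma is needed only in the proof of the third.

\begin{lemma}\label{lem:balance}
If $\kappa>\kappa(\lambda)$, then there is a proof system, sound for $\lambda$, in which for every large $k$ some $\bound q$ with $q\ge\lambda-2^{-k}$ has a proof of width $O(k)$, size $O(2^{\kappa k})$ and height $O(k)$.
\end{lemma}

The second lemma says that bilinear maps can carry out derivations, and that no other combination grows faster.

\begin{lemma}\label{lem:simulate}
For every efficient set $\mathcal M$ of moves there are a polynomial $\tau$ and bilinear maps $*_1,\dots,*_K$ on some $\mathbb R^d$, with nonnegative dyadic coefficients, such that the following holds. Every nonempty word $w_0$ has a nonnegative vector $s(w_0)\in16^{-|w_0|}\mathbb Z^d$ with two properties.
\begin{enumerate}
\item[(i)] If a $\tau$-slow derivation from $w_0$ has size $n$ and weight $y$, then some combination of $n$ instances of $s(w_0)$ has entry sum $y$.
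\item[(ii)] Let $x>0$. If, for all $n$, every derivation from $w_0$ of size $n$ has weight at most $x^n$, then every combination of $n$ instances of $s(w_0)$ has entry sum at most $x^n$.
\end{enumerate}
\end{lemma}

The third lemma provides moves that are tuned to $\lambda$.

\begin{lemma}\label{lem:tune}
Let $\lambda>1$ and $\kappa(\lambda)<1$. There are an efficient set $\mathcal M$ of moves and a constant $C$ with the following property. For every $\tau$ and every large integer $L$, there are a word $w_0$ with $|w_0|\le L$ and positive integers $a\le2^{CL}$ and $b$ such that $x=\lambda^{2^L}/(a2^b)$ lies in $[1,2]$, and
\begin{enumerate}
\item[(i)] every derivation from $w_0$ of size $n$ has weight at most $x^n$;
\item[(ii)] for infinitely many $n$, some $\tau$-slow derivation from $w_0$ of size $n$ has weight at least $x^n/2$.
\end{enumerate}
\end{lemma}

The last lemma returns to a single map and the all-ones vector.

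\begin{lemma}\label{lem:single}
Let $*_1,\dots,*_K$ be bilinear maps on $\mathbb R^d$ with nonnegative integer coefficients. Let the entries of $s$ be nonnegative multiples of an integer $E\ge1$. Let $G(n)$ be the largest entry of a combination of $n$ instances of $s$, and suppose that $\mu=\limsup_n\sqrt[n]{G(n)}$ is positive. If $t$ is an integer with $2^t>K$ and
\begin{equation}\label{eq:room}
\mu^{t/(2t+2)}>d(K+1)(\mu/E)^{2^d},
\end{equation}
then $\mu^{1/(2t+2)}$ is the growth rate of a $0$--$1$ system.
\end{lemma}

We now prove Theorem~\ref{thm:real}. Ordinary multiplication on $\mathbb R$ settles $\lambda=1$, so let $\lambda>1$. Take $\mathcal M$ and $C$ from Lemma~\ref{lem:tune}, and then $\tau$, $d$ and $*_1,\dots,*_K$ from Lemma~\ref{lem:simulate}. Multiply all the maps by a power $2^c$ that makes their coefficients integers. None of these choices depends on $L$.

For a large $L$, take $w_0,a,b,x$ from Lemma~\ref{lem:tune} and put
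\[
s=a2^{b-c}s(w_0),\qquad E=2^{b-c-4L}.
\]
Since $b\ge2^L\log_2\lambda-CL-1$, the number $E$ is an integer, and it divides the entries of $s$. The two rescalings multiply a combination of $n$ instances by $2^{c(n-1)}(a2^{b-c})^n=2^{-c}(a2^b)^n$. Hence Lemmas~\ref{lem:simulate} and~\ref{lem:tune} give
\begin{equation}\label{eq:mu}
\mu=a2^bx=\lambda^{2^L},\qquad \mu/E\le2^{(C+4)L+c+1}.
\end{equation}
Let $t=2^{L-1}-1$. The left side of \eqref{eq:room} is $\lambda^t$, which is doubly exponential in $L$, while the right side is $2^{O(L)}$. So Lemma~\ref{lem:single} applies for large $L$, and gives a $0$--$1$ system with growth rate $\mu^{1/2^L}=\lambda$.

\section{Proofs of the lemmas}\label{sec:lemmas}
\begin{proof}[Proof of Lemma \ref{lem:balance}]
Let $R$ be a sound proof system with proofs of the required width and size. The new system has lines $[U\to S]$, where $U$ and $S$ are arbitrary lines, and four rules:
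\begin{itemize}
\item from two empty lines infer any $[S\to S]$;
\item from $[U\to S_1]$ and $[\varnothing\to S_2]$ infer $[U\to S]$, if $(S_1,S_2,S)$ or $(S_2,S_1,S)$ is in $R$;
\item from $[U\to V]$ and $[V\to S]$ infer $[U\to S]$;
\item from $[\varnothing\to\bound q]$ and the empty line infer $\bound q$.
\end{itemize}
If $[U\to S]$ is provable and $U$ has a proof in $R$, then $S$ has a proof in $R$. So the new system is sound for $\lambda$.

Define a \emph{piece} like a proof in $R$, except that one marked leaf may carry any line $U$. Given a piece with root line $S$ and $t$ inner vertices, we prove $[U\to S]$ recursively. For $t=0$ the first rule applies. Otherwise, take the lowest vertex on the path to the marked leaf whose subtree has more than $t/2$ inner vertices. It splits the piece into three: the upper piece, in which this vertex is the marked leaf; the lower piece, which contains the old marked leaf; and the side piece, rooted at the other child. In the side piece we mark the leaf reached by always descending to a child with the larger subtree. The second and third rules combine the three recursive results into $[U\to S]$.

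Each split uses up one inner vertex, so the new proof has size $O(t+1)$. The upper and lower pieces have at most $t/2$ inner vertices. The side piece has fewer than $t$, and by the choice of its marked leaf all three of its own parts have at most $t/2$. So the height is $O(\log(t+2))$. The width grows by at most a constant factor. Apply this to a proof of $\bound q$ with any leaf marked, and finish with the fourth rule.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:simulate}]
\emph{Scripts.} By enlarging the tape alphabet, we may assume that $\mathcal M$ is decided by a deterministic one-tape machine that stays on the $\ell$ input cells, never changes the six input tracks, and halts within $\tau(\ell)$ steps for a polynomial $\tau$. After halting it repeats its configuration. We add a track holding a binary counter, so that a configuration is a word of length $\ell$ over a finite alphabet $\Delta$. We take $\Delta\supseteq\Gamma$.

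A configuration is \emph{initial} if the machine is about to start and the counter equals $T$. The \emph{successor} of a configuration with positive counter is obtained by making one step and decreasing the counter by one. A configuration is \emph{final} if the machine has accepted, the counter is zero, and the input tracks hold a move. Finite automata can check these three conditions, the second by reading two configurations in parallel.

A \emph{script} is a nonempty sequence of \emph{rows} $(c_1,c_1'),\dots,(c_m,c_m')$ in which each $c_i'$ is the successor of $c_i$, $c_1$ is initial and $c_m'$ is final. We write a row as a word of pairs of symbols, and we mark the last letter of every row and all letters of the last row. The scripts then form a regular language. Fix a deterministic automaton for it whose states also record whether a letter, and whether a whole row, has been read.

A script is \emph{consistent} if $c_i'=c_{i+1}$ for all $i<m$. A consistent script has exactly $T\ell$ letters, and its move belongs to $\mathcal M$. Conversely, every move in $\mathcal M$ with $T\ge\tau(\ell)$ has a consistent script.

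\medskip\noindent\emph{Registers.} For a word $w$ over $\Delta$, define a probability vector $\mathbf p(w)\in\mathbb R^{\Delta\cup\{\bot\}}$ as follows. The empty word has the unit vector $\mathbf e_\bot$, and $\mathbf p(w\sigma)=(\mathbf p(w)+\mathbf e_\sigma)/2$ for $\sigma\in\Delta$. The coordinate $\bot$ of $\mathbf p(w)$ equals $2^{-|w|}$, and the binary digits of the coordinate $\sigma$ show where $\sigma$ occurs in $w$. Considering words of different and of equal lengths in turn, we get for the Euclidean norm
\begin{equation}\label{eq:separate}
\|\mathbf p(w)-\mathbf p(w')\|\ge2^{-|w|-1}\qquad\text{whenever }w'\ne w.
\end{equation}

A \emph{register holding $w$} is a tensor factor containing $\mathbf p(w)\otimes\mathbf p(w)$. Appending a given symbol to a register is a linear map with nonnegative dyadic coefficients. So is discarding a register, which means summing its entries. To \emph{test} two registers is to consume both by the bilinear form
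\[
(\mathbf e_i\otimes\mathbf e_j,\ \mathbf e_{i'}\otimes\mathbf e_{j'})\longmapsto1-\tfrac12(\mathbf e_i-\mathbf e_{i'})\cdot(\mathbf e_j-\mathbf e_{j'}).
\]
Its coefficients are nonnegative and dyadic. On registers holding $w$ and $w'$ it gives the factor
\[
1-\tfrac12\|\mathbf p(w)-\mathbf p(w')\|^2\in[0,1].
\]
The factor is $1$ if $w=w'$. Otherwise we say that the test \emph{fails}, and by \eqref{eq:separate} the factor is at most $1-2\delta(|w|)$.

A \emph{reward register} contains $(1-\theta,\theta)\otimes(1-\rho,\rho)$, starting from $\theta=1$ and $\rho=0$. Feeding it a digit $i\in\{0,\dots,255\}$ replaces $\theta$ by $\theta/4$ and $\rho$ by $(\rho+i)/256$. Cashing it gives the factor $1+\theta\rho/16$. These operations are again linear with nonnegative dyadic coefficients. After the $\ell$ digits of $p$ have been fed, the factor is $1+p\,2^{-10\ell-4}=1+r$.

\medskip\noindent\emph{The maps.} The space $\mathbb R^d$ is the direct sum of a \emph{finished} space and a \emph{working} space. The finished space is the tensor product of two registers, and $s(w)=\mathbf p(w)^{\otimes4}$ is the vector in which both hold $w$. The working space has one summand for each state of the automaton. Each summand is the tensor product of a reward register and of registers
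\[
U_0,\ V_0,\ F_0,\ X,\ Y,\ Y_0,\ U,\ V,\ F,\ W_1,\ W_2.
\]

The first map takes two finished vectors to a working vector in the initial state of the automaton. It moves one register of the left argument to $U_0$ and one of the right argument to $V_0$, and discards the other two. All remaining registers start afresh.

There is one further map for each letter $\sigma$ of the script alphabet. It takes a working vector on the left and a finished vector on the right, and does the following.
\begin{enumerate}
\item The automaton reads $\sigma$.
\item Test $F_0$ against the first register of the right argument; at the first letter, discard both instead. Move the second register of the right argument to $F_0$.
\item Append the two symbols of $\sigma$ to $X$ and $Y$. If $\sigma$ ends a row, test $X$ against $Y_0$ (in the first row, discard both instead), move $Y$ to $Y_0$, and start $X$ and $Y$ afresh.
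\item If $\sigma$ is marked as part of the last row, read the input tracks of its second symbol. Append the nonblank symbols of the tracks $u,v,f,w,w$ to $U,V,F,W_1,W_2$, respectively, and feed the digit of $p$ to the reward register.
\item If $\sigma$ ends the last row, output zero unless the automaton accepts. If it accepts, test $U$ against $U_0$, $V$ against $V_0$, and $F$ against $F_0$. Cash the reward register, discard all remaining registers except $W_1,W_2$, and output these as a finished vector.
\end{enumerate}
On all other pairs of summands the maps are zero. Each map is a composition of linear operations on the tensor product of its arguments. So it is bilinear, with nonnegative dyadic coefficients.

Consider a combination of $n\ge2$ instances of $s(w_0)$ that gives a nonzero finished vector. It starts from two smaller finished combinations, and then reads a script, absorbing one more finished combination with each letter. We call all these smaller combinations its \emph{parts}. By induction they have the form $y_is(w_i)$. Let $(u,v,f,w,T,r)$ be the move in the final configuration of the script. The result is then $y\,s(w)$, where
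\begin{equation}\label{eq:block}
y=(1+r)\cdot(\text{product of the test factors})\cdot\prod_iy_i .
\end{equation}
The entry sum of this vector is $y$. No test fails precisely when the script is consistent, the first two parts hold $u$ and $v$, and all other parts hold $f$. This proves (i) by induction on the derivation.

\medskip\noindent\emph{Errors do not pay.} Assume the hypothesis of (ii). We claim that every nonzero finished combination $y\,s(w)$ of $n$ instances satisfies one of the following:
\begin{enumerate}
\item[(A)] the word $w$ has a derivation of size $n$ and weight $y$;
\item[(B)] $y\le(1-\delta(|w|))\,x^n$.
\end{enumerate}
In both cases $y\le x^n$. For $n=1$ we have (A). Let $n\ge2$, assume the claim for the parts, and write $\ell=|w|$ and $\delta=\delta(\ell)$.

Suppose first that some test fails. We show that some failing test involves a word of length at most $\ell$. If the script is inconsistent, take the last $i$ with $c_i'\ne c_{i+1}$; then $|c_{i+1}|=\ell$. If one of the first two parts does not hold its premise, the failing test involves $u$ or $v$. Otherwise take the last of the other parts that does not hold $f$; it is tested against a register holding $f$. In each case \eqref{eq:block} gives
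\[
y\le(1+\delta)(1-2\delta)x^n\le(1-\delta)x^n .
\]

Suppose now that no test fails. If all parts satisfy (A), then so does the whole. Otherwise some part satisfies (B), for a word of length $\ell'\le\ell$. If $r=0$, then $y\le(1-\delta(\ell'))x^n\le(1-\delta)x^n$. If $r>0$, then $\ell'<\ell$ by the definition of a move, and
\[
y\le(1+\delta)(1-4\delta)x^n\le(1-\delta)x^n .
\]
This proves the claim. The entry sum of a working vector is at most the product of the entry sums of the finished vectors it has absorbed, so (ii) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tune}]
Fix $\kappa$ with $\kappa(\lambda)<\kappa<1$, and let $R$ be the proof system from Lemma~\ref{lem:balance}. Let $C_0$ be such that its proofs for error $2^{-k}$ have width and height at most $C_0k$ and size at most $C_02^{\kappa k}$. Choose $0<\epsilon<1/2$ and an integer $h\ge1$ with
\begin{equation}\label{eq:eps}
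\kappa(1+12\epsilon)<1-(1+\epsilon)^{-h-1}.
\end{equation}

\medskip\noindent\emph{The moves.} A \emph{history} is a list $H=(L,a,b;N_1,r_1;\dots;N_j,r_j)$, where $j\ge0$, the $r_i$ are nonnegative dyadic rationals, and the other entries are positive integers. We write $L$ in unary and the rest in binary. Put $n(H)=N_1\cdots N_j$, and define $y(H)=y_j$ by $y_0=1$ and $y_i=(1+r_i)y_{i-1}^{N_i}$. For $q>0$ put
\[
z(H,q)=y(H)\left(\frac{a2^b}{q^{2^L}}\right)^{n(H)}.
\]
This is decreasing in $q$, and $z(H,\lambda)=y(H)/x^{n(H)}$ for $x=\lambda^{2^L}/(a2^b)$.

Let $\Gamma=\{0,1\}^\gamma$, with a constant $\gamma$ chosen below. A word of length $\ell$ is then a string of $\gamma\ell$ bits. It \emph{represents} a triple $(H,c,S)$, consisting of a history, a positive integer and a line, if it is a self-delimiting code of that triple followed by zeros.

Suppose that $H$ and $q$ take $O(\ell)$ bits. We can evaluate $z(H,q)$ by starting from $a2^b/q^{2^L}$ and applying $z\mapsto(1+r_i)z^{N_i}$ for $i=1,\dots,j$. With repeated squaring this takes $O(\ell)$ floating-point operations and stores a bounded number of values at a time. Each rounding error is raised to a power of at most $2^Ln(H)=2^{O(\ell)}$. So mantissas and exponents of $O(\ell)$ bits give a relative error of at most $2^{-10\ell-4}$. We say that $(H,q)$ \emph{passes at length $\ell$} if the computed value is at most $1-2^{-10\ell-3}$. Then
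\begin{equation}\label{eq:pass}
z(H,q)\le1-2^{-10\ell-2}\quad\Longrightarrow\quad(H,q)\text{ passes}\quad\Longrightarrow\quad z(H,q)\le1 .
\end{equation}

A move $(u,v,f,w,T,r)$ of length $\ell$ belongs to $\mathcal M$ if $u,v,f$ represent triples $(H,c_1,S_1)$, $(H,c_2,S_2)$, $(H,1,\varnothing)$ with a common history, and one of the following holds for $c=c_1+c_2+T\ell$.
\begin{itemize}
\item \emph{Inference.} We have $r=0$, and $w$ represents $(H,c,S)$, where $S=S_1$ or $(S_1,S_2,S)\in R$.
\item \emph{Promotion.} The word $w$ represents $(H',1,S_1)$, where $H'$ is $H$ followed by the pair $(c,r)$. Moreover, either $r=0$, or $S_2=\bound q$ for some $q$ such that $(H',q)$ passes at length $\ell$.
\end{itemize}
This set is efficient. It does not depend on $\tau$ or on the choice of $L$.

\medskip\noindent\emph{The parameters.} Given $\tau$ and $L$, put $L_0=L$ and
\begin{gather*}
\ell_j=\lceil\epsilon L_j\rceil,\qquad L_{j+1}=L_j+\ell_j,\qquad k_j=\lceil(1+\epsilon)L_{j+1}\rceil+10\ell_{j+1}+4,\\
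N_{j+1}=2^{\ell_j}+2+2^{\ell_j}\ell_j\tau(\ell_j)+\ell_{j+1}\tau(\ell_{j+1}).
\end{gather*}
If $L$ is large, then for all $j\ge0$ we have $\ell_j<\ell_{j+1}\le2\ell_j$, $\tau(\ell_j)<2^{\ell_j}$, and
\begin{equation}\label{eq:sizes}
N_{j+1}\le2^{(1+\epsilon)\ell_j},\qquad 2^LN_1\cdots N_j\le2^{(1+\epsilon)L_j},\qquad k_j\le(1+12\epsilon)L_{j+1}.
\end{equation}
Since $L_{j+1}\le2L_j$, it also follows that $k_{j+h}\le7\cdot2^{h+1}L_j=O(\ell_j)$.

Define $a$ and $b$ by $a2^b\le\lambda^{2^L}<(a+1)2^b$ and $2^{k_h}\le a<2^{k_h+1}$. For large $L$ we have $b\ge1$, and $a\le2^{CL}$ with $C$ independent of $\tau$ and $L$. The history $H_0=(L,a,b)$ satisfies
\begin{equation}\label{eq:start}
1-2^{-k_h}\le z(H_0,\lambda)=1/x\le1 .
\end{equation}

Below we choose numbers $r_i$, each the reward of a move of length $\ell_i$, and put $H_j=(L,a,b;N_1,r_1;\dots;N_j,r_j)$. By \eqref{eq:sizes}, a triple $(H_j,c,S)$ with $c\le N_{j+1}$ and $|S|\le C_0k_{j+h}$ takes $O(\ell_j)$ bits. The implied constant does not depend on $\tau$, $L$ or $j$, once $L$ is large. We fix $\gamma$ so that every such triple is represented by a word of length $\ell_j$. Let $w_0$ be the word of length $\ell_0\le L$ that represents $(H_0,1,\varnothing)$.

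\medskip\noindent\emph{Proof of (i).} Consider a derivation of a word that represents $(H,c,S)$. By induction on the derivation, its size is $c\,n(H)$, its weight is $y(H)^c$, the line $S$ has a proof in $R$, and $z(H,\lambda)\le1$. Only the last assertion needs an argument, and only for a promotion. If $r=0$, then $z(H',\lambda)=z(H,\lambda)^c\le1$. Otherwise $\bound q$ has a proof, so $q\le\lambda$, and \eqref{eq:pass} gives $z(H',\lambda)\le z(H',q)\le1$. Thus $y(H)^c\le x^{c\,n(H)}$, which is (i).

\medskip\noindent\emph{Proof of (ii).} From now on a move of length $\ell$ always has $T=\tau(\ell)$. A \emph{unit of level $j$ carrying $S$} is a derivation of the word of length $\ell_j$ that represents $(H_j,1,S)$. A line $S$ is \emph{available at level $j$} if a word representing some $(H_j,c,S)$ can be derived from units of level $j$ by a tree of at most $2^{\ell_j-1}$ inferences of length $\ell_j$. We choose $r_1,r_2,\dots$ in turn so that, for all $j\ge0$,
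\begin{enumerate}
\item[($\mathrm P_j$)] $1-2^{-10\ell_j}\le z(H_j,\lambda)\le1$;
\item[($\mathrm Q_j$)] every line of length at most $C_0k_{j+h}$ that is available at level $j$ is carried by a unit of level $j+1$.
\end{enumerate}
The trivial derivation is a unit of level $0$ carrying $\varnothing$. So the statements $(\mathrm Q_j)$ give a unit carrying $\varnothing$ at every level; these serve as fillers. Such a unit has size $n=n(H_j)$, and by $(\mathrm P_j)$ its weight is at least $x^n/2$. This will prove (ii).

Statement $(\mathrm P_0)$ follows from \eqref{eq:start}. Assume $(\mathrm P_j)$, and $(\mathrm Q_i)$ for all $i<j$. To obtain $(\mathrm Q_j)$, it suffices that $r_{j+1}=0$, or that some $\bound q$ is available at level $j$ for which $(H_{j+1},q)$ passes at length $\ell_{j+1}$. Indeed, take the derivation of the given line as the first premise of a promotion. Take the derivation of $\bound q$, or any unit if $r_{j+1}=0$, as the second. Add inferences with $S=S_1$ until there are exactly $2^{\ell_j}$ inferences in all. Together with the promotion they use $2^{\ell_j}+2$ units as premises and $2^{\ell_j}\ell_j\tau(\ell_j)+\ell_{j+1}\tau(\ell_{j+1})$ units as fillers. So $c=N_{j+1}$, and the new history is $H_{j+1}$.

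For $j<h$ we take $r_{j+1}=0$. Then $z(H_{j+1},\lambda)=z(H_0,\lambda)^{n(H_{j+1})}$, and $(\mathrm P_{j+1})$ follows from \eqref{eq:sizes}, \eqref{eq:start} and the definition of $k_h$.

Now let $j\ge h$ and $k=k_j$. Take a proof $\Pi$ of some $\bound q$ with $\lambda-2^{-k}\le q\le\lambda$, as at the start of this proof. We show that $\bound q$ is available at level $j$, by spreading $\Pi$ over the levels $j-h,\dots,j$. Put
\[
Z_{j-h}=1,\qquad Z_{i+1}=Z_i\cdot\frac{2^{\ell_i-1}}{C_0k}\qquad(j-h\le i\le j).
\]
For large $L$ this sequence is increasing. A subproof of $\Pi$ of size at most $Z_{j-h}$ is a leaf, and its line is carried by a unit of level $j-h$. Suppose that every line of $\Pi$ with a subproof of size at most $Z_i$ is carried by a unit of level $i$. Consider a subproof of size at most $Z_{i+1}$, and call a vertex in it \emph{large} if its own subproof has size greater than $Z_i$. There are at most $Z_{i+1}/Z_i$ large vertices at each depth, and hence at most $2^{\ell_i-1}$ in all. One inference for each large vertex shows that the root line is available at level $i$. If $i<j$, this line is carried by a unit of level $i+1$, by $(\mathrm Q_i)$ and $k\le k_{i+h}$. By induction on $i$, every line of $\Pi$ with a subproof of size at most $Z_{j+1}$ is available at level $j$. Finally, $L_{j-h}\le(1+\epsilon)^{-h-1}L_{j+1}$, so \eqref{eq:eps} and \eqref{eq:sizes} give
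\[
Z_{j+1}=\frac{2^{L_{j+1}-L_{j-h}}}{(2C_0k)^{h+1}}\ge C_02^{\kappa k}
\]
for large $L$, uniformly in $j$. Thus $\bound q$ is available at level $j$.

It remains to choose the reward. Write $\ell=\ell_{j+1}$, $\eta=2^{-10\ell}$ and $\zeta=z(H_j,\lambda)^{N_{j+1}}$. By $(\mathrm P_j)$ and \eqref{eq:sizes},
\[
1\ge\zeta\ge1-2^{2\ell_j}2^{-10\ell_j}\ge1-2^{-4\ell}.
\]
Let $r_{j+1}$ be the least nonnegative multiple of $\eta/16$ with $(1+r_{j+1})\zeta\ge1-\eta$. Then $r_{j+1}\le2^{1-4\ell}<\delta(\ell)$, so it is an admissible reward. If it is zero, then $(\mathrm P_{j+1})$ and $(\mathrm Q_j)$ hold. Otherwise, by minimality,
\[
1-\eta\le z(H_{j+1},\lambda)=(1+r_{j+1})\zeta\le1-\eta/2,
\]
which gives $(\mathrm P_{j+1})$. Moreover $\lambda/q\le1+2^{1-k}$, and $2^Ln(H_{j+1})\,2^{1-k}\le\eta/8$ by \eqref{eq:sizes} and the definition of $k_j$. Therefore
\[
z(H_{j+1},q)=z(H_{j+1},\lambda)\,(\lambda/q)^{2^Ln(H_{j+1})}\le(1-\eta/2)\exp(\eta/8)\le1-\eta/4 .
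\]
By \eqref{eq:pass} the pair $(H_{j+1},q)$ passes, and $(\mathrm Q_j)$ follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:single}]
The entries of a combination of $n$ instances are multiples of $E^n$, so $\mu\ge E$. We delete the coordinates that vanish in every combination; this preserves \eqref{eq:room}. The set of coordinates that are nonzero in some combination of height at most $i$ grows with $i$, and by nonnegativity it determines the set for $i+1$. So it stabilizes within $d$ steps. Hence every coordinate is at least $E^n$ in some combination of $n\le2^d$ instances.

Choose distinct words $D_0,\dots,D_K\in\{\mathrm{left},\mathrm{right}\}^t$. The new system has a coordinate $\circ$, the \emph{main} coordinates $1,\dots,d$, and coordinates $(k,\alpha,i)$ for $1\le k\le d$, $0\le\alpha\le K$ and $1\le i\le t$. Its starting vector is the all-ones vector. We write $\bar x\in\mathbb R^d$ for the main part of a vector $x$. For a coordinate $m$, put $\Phi_{\mathrm{left}}(m)=x_my_\circ$ and $\Phi_{\mathrm{right}}(m)=x_\circ y_m$. Define
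\begin{align*}
(x*y)_\circ&=0,\\
(x*y)_k&=\sum_{\alpha=0}^K\Phi_{D_\alpha(1)}(k,\alpha,1),\\
(x*y)_{(k,\alpha,i)}&=\Phi_{D_\alpha(i+1)}(k,\alpha,i+1)&&(i<t),\\
(x*y)_{(k,\alpha,t)}&=(\bar x*_\alpha\bar y)_k&&(\alpha\ge1),\\
(x*y)_{(k,0,t)}&=s_kx_\circ y_\circ.
\end{align*}
The coordinate $\circ$ is $1$ for a leaf and $0$ for every other tree.

Say that a tree \emph{starts with $\alpha$} if the walk from the root along $D_\alpha$ ends at an inner vertex, and the sibling of every vertex it enters is a leaf. In that case every $\alpha'\ne\alpha$ contributes zero to the main coordinates: where $D_{\alpha'}$ first differs from $D_\alpha$, the coordinate $\circ$ is evaluated at an inner vertex. Let $x,y$ be the vectors of the two branches at the end of the walk. If $\alpha\ge1$, the main part of the tree is $\bar x*_\alpha\bar y$. If $\alpha=0$, it is $s$ when both branches are leaves, and zero otherwise. If the tree starts with no $\alpha$, then every $\alpha$ contributes at most $1$, so the main entries are at most $K+1$.

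Put $\lambda=\mu^{1/(2t+2)}$. By the previous paragraph, every combination of $n$ instances of $s$ is the main part of a tree with $n(t+2)+(n-1)t=(2t+2)n-t$ leaves. So the new growth rate is at least $\lambda$.

For the upper bound, take $\nu>\lambda$ so close to $\lambda$ that \eqref{eq:room} still holds with $\mu'=\nu^{2t+2}$ in place of $\mu$. Consider the vectors $v/(\mu')^n$, where $n\ge1$ and $v$ is a combination of $n$ instances of $s$. Let $\mathcal B$ be the set of nonnegative vectors dominated by a convex combination of these. Then $\mathcal B$ is bounded, $s\in\mu'\mathcal B$, and $\mathcal B*_\alpha\mathcal B\subseteq\mathcal B$ for all $\alpha\ge1$. By the first paragraph, $\mathcal B$ contains the vector with all entries equal to $(E/\mu')^{2^d}/d$. So by \eqref{eq:room}, the set $\nu^t\mathcal B$ contains the vector with all entries $K+1$.

We claim that the main part of every tree with $N$ leaves lies in $\nu^{N+t}\mathcal B$. If the tree starts with no $\alpha$, this follows from the last sentence and $\nu\ge1$. If it starts with $0$ and its main part is nonzero, then $N=t+2$, and $s\in\nu^{2t+2}\mathcal B$. If it starts with $\alpha\ge1$, then $N=t+N_1+N_2$, where $N_1,N_2$ count the leaves of the two branches. By induction the main part lies in $\nu^{N_1+t}\nu^{N_2+t}\mathcal B=\nu^{N+t}\mathcal B$. This proves the claim. Every other entry of the tree is $0$, $1$, an entry of $s$, or an entry of $\bar x*_\alpha\bar y$ for two disjoint subtrees. So all entries are $O(\nu^N)$. Letting $\nu$ tend to $\lambda$ shows that the growth rate is $\lambda$.

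Finally, let $Q$ be the largest coefficient of $*$. Replace every coordinate by $Q$ copies, and in the formula for each copy replace every term $c\,x_iy_j$ by $\sum_{m=1}^cx_{(i,m)}y_{(j,1)}$. In every combination all copies of a coordinate have its old value. The result is a $0$--$1$ system with growth rate $\lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm:converse}}\label{sec:converse}
By \cite[Theorem 1]{bui2}, there are $a,a'>0$ and $r,r'\ge0$ with $an^{-r}\lambda^n\le g(n)\le a'n^{r'}\lambda^n$ for all $n$. Fix an integer $C$ such that
\begin{equation}\label{eq:poly}
(2n)^{-C}\lambda^n\le g(n)\le(2n)^C\lambda^n\qquad(n\ge1).
\end{equation}
A proof will evaluate one large combination approximately. Its lines are triples $(k,n,x)$, where $k$ is in unary, $n$ is in binary, and $x$ is a vector of nonnegative floating-point numbers with mantissas of $2k$ bits. There are three rules.
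\begin{itemize}
\item From two empty lines infer $(k,1,x)$, where $x$ is $s$ rounded down.
\item From $(k,n_1,x)$ and $(k,n_2,y)$ infer $(k,n_1+n_2,z)$, where $z$ is $x*y$ evaluated with all coefficients and operations rounded down.
\item From $(k,n,x)$ and the empty line infer $\bound q$, if some entry of $x$ is at least $A$. Here $A$ is a floating-point number between $(2n)^Cq^n$ and $2(2n)^Cq^n$, computed by repeated squaring with upward rounding.
\end{itemize}
These rules can be checked in polynomial time and linear space. If $(k,n,x)$ is provable, then $x$ is dominated by a combination of $n$ instances of $s$, since all numbers are nonnegative. So the last rule applies only if $(2n)^Cq^n\le g(n)$, and then $q\le\lambda$ by \eqref{eq:poly}. The system is sound for $\lambda$.

For large $k$, take a multiple $q$ of $2^{-k-1}$ with $\lambda-2^{-k}\le q\le\lambda-2^{-k-1}$. Let $n=C'k2^k$, where the integer constant $C'$ is so large that
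\[
(\lambda/q)^n\ge\exp\bigl(C'k/(2\lambda)\bigr)\ge4(2n)^{2C}
\]
for all large $k$. Apply the first two rules along a combination that attains $g(n)$. Each of its $2n-1$ vertices causes a relative error of $O(4^{-k})$, so for large $k$ the computed vector has an entry of at least
\[
g(n)/2\ge(2n)^{-C}\lambda^n/2\ge2(2n)^Cq^n .
\]
The last rule now gives $\bound q$. All nonzero numbers in this proof lie between $2^{-O(n)}$ and $2^{O(n)}$, so their exponents take $O(k)$ bits. The proof has width $O(k)$ and size $O(n)=O(k2^k)$.

\section{Proof of Theorem \ref{thm:digits}}\label{sec:digits}
We use two facts. A language is in $\LOGCFL$ if and only if an alternating Turing machine accepts it in logarithmic space with accepting trees of polynomial size \cite{ruzzo}. The class is closed under complementation \cite{borodin}.

Assume (c). On the input $0^{2^i}$, the configurations of the alternating machine take $O(i)$ bits. Using them as lines, we get a proof system in which the statement ``$i\in I$'' is provable exactly when it is true, and then with width $O(i)$ and size $O(2^{Ci})$ for a constant $C$. Add lines ``$J\subseteq I$'', where $J$ is a finite set written as a bit string. Add rules that start from the empty set, insert one proved element, and infer $\bound q$ when $q\le\xi_b(J)$. The set $J=I\cap[1,j]$ gives a lower bound on $\xi_b(I)$ with error at most $b^{-j}$, by a proof of width $O(j)$ and size $O(2^{Cj})$. Hence $\kappa(\xi_b(I))\le C/\log_2b$, and Theorem~\ref{thm:real} gives (b).

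Clearly (b) implies (a). Assume (a), and take the proof system for $\xi_b(I)$ from Theorem~\ref{thm:converse}. Call a set $J\subseteq\{1,\dots,i\}$ \emph{good} for $i$ if some $\bound q$ with $q\ge\xi_b(J)-b^{-i}/2$ has a proof of width at most $Ci$ and size at most $2^{Ci}$. For a large constant $C$, the set $I_i=I\cap[1,i]$ is good for every $i$. If $\xi_b(J)>\xi_b(I_i)$, then
\[
\xi_b(J)-b^{-i}/2\ge\xi_b(I_i)+b^{-i}/2>\xi_b(I),
\]
so $J$ is not good. Thus $I_i$ is the good set with the largest value of $\xi_b$.

The language of pairs $(0^{2^i},J)$ with $J$ good is in $\LOGCFL$, since an alternating machine can guess the proof from the root while dividing a size budget between the children. So its complement is in $\LOGCFL$ too. To accept $0^{2^i}$, guess a set $J$ containing $i$, verify that it is good, and verify that none of the at most $2^i$ sets with a larger value is good. This takes space $O(i)$ and a tree of size $2^{O(i)}$, which proves (c).

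\section{Proof of Theorem \ref{thm:mso}}\label{sec:mso}
The values $1$ and $2$ are given by the formulas ``$X$ is empty'' and ``$X=X$''. Let $1<\lambda<2$ and $\kappa(\lambda)<1$. Take the integer maps $*_1,\dots,*_K$ and the vector $s$ from Section~\ref{sec:real}, and put $m=2^L$. By \eqref{eq:mu} their combinations grow at the rate $\lambda^m$. The entry sum of $s$ is at most $\lambda^m$.

A \emph{run} of a combination assigns to every vertex a coordinate $k$ and a positive integer. At a leaf the integer is at most $s_k$. At an inner vertex it is at most the coefficient $c^{(k)}_{i,j}$ of the map used there, where $i,j$ are the coordinates of the children. The number of runs equals the entry sum of the combination.

We encode a combination by an unrooted tree. The \emph{type} of a vertex says whether it is the root, a left child or a right child, and which map it uses or that it is a leaf. Number the types $1,\dots,t_0$. To every vertex of type $t$ attach three pendant paths, with $t$, $2t_0+1-t$ and $M$ vertices. Here $M=M_1$ for inner vertices and $M=M_2$ for leaves, where $M_1>2t_0$ is a large constant and $M_2=m-M_1-4t_0-4$. The original vertices are exactly those of degree at least $3$, and their shortest pendant paths give their types. So the tree determines the combination. A combination of $n$ instances gives a tree with $mn-(M_1+2t_0+2)$ vertices.

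The pair that a run assigns to a vertex can be encoded, by a fixed injection, as a subset of the longest pendant path at that vertex. For inner vertices this holds by the choice of $M_1$. For leaves it holds because $\lambda^m\le2^{M_2}$ for large $L$. Let $\varphi(X)$ say that the tree encodes a combination and that $X$ encodes one of its runs. This asks for a unique vertex of root type and for finitely many local conditions on the tree rooted there, so it is expressible in monadic second-order logic. The growth rate of $\varphi$ is $(\lambda^m)^{1/m}=\lambda$.

Conversely, let $\lambda\ge1$ be the growth rate of a formula $\varphi$. By \cite[Section 4]{rosenfeld-mso}, there are a bilinear map and vectors $s,F$, all with nonnegative integer entries, such that $g_\varphi(n)$ is the maximum of $F\cdot v$ over the combinations $v$ of $n$ instances of $s$. As shown there, we may delete the coordinates that never contribute to $F\cdot v$. For every remaining coordinate $i$, inserting a combination $v$ at a leaf of a fixed tree gives a combination $v'$ with $F\cdot v'\ge v_i$. Hence $\lambda=\limsup_n\sqrt[n]{G(n)}$. Apply Lemma~\ref{lem:single} with $K=t=1$ and the vector $Es$, so that $\mu=E\lambda$. Condition \eqref{eq:room} holds for a large integer $E$, and so $(E\lambda)^{1/4}$ is the growth rate of a $0$--$1$ system. By Theorem~\ref{thm:converse}, $\kappa((E\lambda)^{1/4})\le1$. One more inference turns a lower bound $q$ on this number into the lower bound $q^4/E$ on $\lambda$, rounded down. This changes the error by at most a constant factor, so $\kappa(\lambda)\le1$.

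\section{Some further discussions}\label{sec:discussion}
Scaling $s$ scales the growth rate, and multiplying $\lambda$ by a power of $2$ does not change $\kappa(\lambda)$. So for all $\lambda>0$,
\[
\kappa(\lambda)<1\quad\Longrightarrow\quad\lambda\text{ is the growth rate of a rational system}\quad\Longrightarrow\quad\kappa(\lambda)\le1 .
\]
The value $1$ has a simple explanation. A nearly optimal tree with $2^k$ leaves determines about $k$ binary digits of $\lambda$. It is therefore a certificate of size about $2^k$ for those digits, and it has room for any certificate that is exponentially smaller. We do not settle the case $\kappa(\lambda)=1$. Nor do we determine which values $\kappa$ takes between $0$ and $\infty$, which is a question about lower bounds in complexity theory.

The main theorems show that algebraic properties of $\lambda$ do not by themselves single out the growth rates. For a nonnegative integer matrix, the spectral radius is an algebraic integer that is at least as large as the absolute values of its conjugates. Neither property survives for bilinear maps. Our systems have a very large dimension, however, and arithmetic restrictions may well exist in small dimensions.

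Finally, the construction depends on branching. A computation of a lower level takes place in a subtree of its own, where it cannot disturb the registers of the higher levels. In a product of matrices all levels would have to share the same registers at the same time, and our proof does not apply.

\begin{question}
Is every real number $\lambda\ge1$ that is computable in polynomial time and linear space the joint spectral radius of a finite set of nonnegative integer matrices?
\end{question}

\end{document}
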